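# Hardness of Time Warping and Median in the Euclidean Metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many basic tasks in geometric data analysis minimize a sum of Euclidean distances. We study two of them: computing the *dynamic time warping* (DTW) distance of two sequences of at most $n$ points, and computing the *discrete median*, or *medoid*, of $n$ points. Both have textbook algorithms that evaluate $O(n^2)$ distances. We prove matching lower bounds in two settings.

**Real Inputs:** In the plane, DTW, geometric edit distance and discrete median each require $\Omega(n^2)$ operations. These bounds are *unconditional*. They hold for randomized algebraic computation trees with square roots, and hence on the real RAM. In particular, the $O(n^2/\log\log n)$ time that Gold and Sharir [TALG '18] achieve for DTW under polyhedral norms is impossible under the Euclidean norm.

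**Integer Inputs:** For every rational $p>1$, the discrete median in the $\ell_p$-metric requires time $n^{2-o(1)}$ under the Strong Exponential Time Hypothesis, already with $O(\log n)$ coordinates of $O(\log n)$ bits each. For $p=1$ the problem takes near-linear time.

Our proofs build on the *balancing* idea that Fischer, Goldenberg, Habib and Karthik C. S. [ESA '25] introduced for the Ulam metric.

## 1 Introduction

Imagine two hikers who each log $n$ positions along their routes. How similar were the routes? And if $n$ hikers are scattered over a plain, at whose position should they gather? The standard answer to the first question is *dynamic time warping*: traverse both sequences monotonically so that the sum of the distances between simultaneous positions is smallest. A close relative is the *geometric edit distance* (GED), which may skip points for a penalty. The standard answer to the second question is the *discrete median*, the input point with the smallest sum of distances to all the others. These primitives are used throughout speech recognition, time series analysis and clustering [Vin68, GS18, NF17].

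In each case the optimal value involves only $O(n)$ distances, yet the known worst-case algorithms evaluate $\Theta(n^2)$ of them. We ask whether this is necessary.

### 1.1 Question 1: Subquadratic Algorithms for Euclidean Time Warping?

The $O(n^2)$-time dynamic program for DTW dates back to 1968 [Vin68]. About fifty years later, Gold and Sharir [GS18] improved it to $O(n^2/\log\log n)$ on the real RAM, for both DTW and GED. Their algorithm works on the line, and in any fixed dimension under a polyhedral norm such as $\ell_1$ or $\ell_\infty$. It does not cover the Euclidean plane, where the quadratic barrier has remained.

The known lower bounds do not explain this. The Strong Exponential Time Hypothesis (SETH) excludes time $O(n^{2-\varepsilon})$ [ABV15, BK15]. For related alignment problems, saving a *large* power of $\log n$ would give new satisfiability algorithms [AHVW16, AB18]. Recent work extends conditional hardness to small distances [BGK26] and to approximation [Wan26]. All of these results are conditional, and none excludes a saving like that of Gold and Sharir. We show that no saving is possible.

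**Theorem 1.1.** *Every randomized algebraic computation tree that decides whether the DTW distance of two sequences of at most $n$ points in the Euclidean plane exceeds a given threshold has depth $\Omega(n^2)$. The same holds for GED.*

Algebraic computation trees [Ben83] are the standard lower bound model of computational geometry. We allow $+,-,\times,\div,\sqrt{\cdot}$, comparisons, arbitrary real constants and two-sided error. Thus the real RAM complexity of both problems is $\Theta(n^2)$. To our knowledge, no unconditional bound beyond $\Omega(n\log n)$ was known for them.

The closest earlier result is due to Shamos and Yuval [SY76], who showed that evaluating the *mean* of all pairwise distances needs quadratically many square roots. There, every square root appears in the output. Here the optimal value contains only $O(n)$ of them, and the output is a single bit.

### 1.2 Question 2: Fine-Grained Complexity of the Discrete Euclidean Median?

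The *continuous* Euclidean median can be $(1+\gamma)$-approximated in time $O(nd\log^3(n/\gamma))$ [CLM+16]. For the discrete median, sampling achieves this accuracy with $\tilde O(n)\cdot\mathrm{poly}(1/\gamma)$ distance evaluations [Ind99]. In fixed dimension, an exact solution takes expected time $O(n^{3/2})$ under distributional assumptions [NF17]. What happens in the worst case?

**In the Plane.** On the line, the problem is solved by linear-time selection. One more dimension makes exhaustive search optimal.

**Theorem 1.2.** *Every randomized algebraic computation tree that finds a discrete median of $n$ points in the Euclidean plane has depth $\Omega(n^2)$.*

**In Logarithmic Dimension.** Theorems 1.1 and 1.2 concern exact real arithmetic without rounding operations. Their hard inputs need high precision, so they say nothing about small integer coordinates on the word RAM.

In that model, Abboud, Bateni, Cohen-Addad, Karthik C. S. and Seddighin [ABC+23] proved a conditional quadratic lower bound for the discrete *center* in $\ell_p$-metrics. They gave no such bound for the median, noting that it takes near-linear time for $p=1$ and is not known to be in NP for $p=2$. Tight bounds for the median are known in the edit metric [ABC+23] and the Ulam metric [FGHK25]. We show that $p=1$ is an exception.

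**Theorem 1.3.** *Let $p>1$ be rational and let $\varepsilon>0$. Assuming SETH, there is a constant $C$ such that no $O(n^{2-\varepsilon})$-time algorithm finds a $(1+n^{-C})$-approximate discrete median in the $\ell_p$-metric, for $n$ points with at most $C\log n$ integer coordinates of absolute value at most $n^C$.*

At this accuracy, exhaustive search takes $\tilde O(n^2)$ bit operations, so the exponent is tight. The theorem also separates the two Euclidean medians: the discrete one cannot be $(1+\gamma)$-approximated in time $n^{2-\varepsilon}\,\mathrm{poly}(d,\log(1/\gamma))$.

## 2 Proof Overview

Our starting point is the lower bound of Fischer, Goldenberg, Habib and Karthik C. S. [FGHK25] for the discrete Ulam median. In their reduction the candidates have unwanted, unequal distance sums $k_1,\dots,k_m$. They *balance* these sums by attaching gadgets that contribute amounts $t_i$ for which all totals $k_i+t_i$ essentially agree, and they make every non-candidate expensive. Each of our proofs carries out this plan with geometric gadgets.

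### 2.1 Quadratic Lower Bounds in the Plane

In [FGHK25], balancing removes noise around a hard problem. We observe that in the Euclidean plane, *the balanced instance is itself hard*. We construct $m=\Theta(n)$ candidate solutions with costs $k_i+t_i$. Each $k_i$ contains $\Theta(n)$ square roots that occur in no other candidate, and the $t_i$ can be adjusted independently. For DTW the candidates are the shifts of one sequence along another, in the spirit of the alignment gadgets of [BK15]. For the median they are the vertices of a regular polygon.

Let $t^*$ be the setting at which all candidates tie with the threshold. Its coordinates generate a field extension of degree $2^{\Omega(n^2)}$. We show that a tree of depth $T$ can be correct near $t^*$ only if this degree is at most roughly $2^{O(T)}$.

Counting comparisons does not suffice, since a randomized tree can find a minimum with polylogarithmically many polynomial tests [TY94]. Instead, we run the tree infinitesimally close to $t^*$ and apply Bézout's inequality to the logarithmic gradient of a product of its values. Infinitesimals were used against randomized trees in [GKMS96], and Grigoriev [Gri99] combined them with the gradient method of Baur and Strassen [BS83]. Field degrees were used for arithmetic lower bounds in [HS80]. Our addition is to show that the gradient bounds the field degree of a tie point, and to construct tie points of very large degree.

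### 2.2 Fine-Grained Lower Bound for Discrete Median

We reduce from Orthogonal Vectors and balance twice. First we need *normalized* vector gadgets, for which every non-orthogonal pair contributes the same amount, as in [ABV15, BK15, FGHK25]. Following the distributed PCP framework [ARW17], we replace a vector by one point for each possible short certificate. We then adjust the heights of these points until their total distance to a candidate takes essentially two values. This requires inverting a kernel matrix, as do hardness proofs for kernel density estimation [AG24]. We bound its eigenvalues by Schoenberg's method [Sch38].

Second, we add many anchor points and slide each candidate along a curve on which its distances to the gadgets stay fixed. A contraction argument finds positions at which the anchors cancel the unequal distance sums among the candidates.

## 3 Preliminaries

We write $[m]=\{1,\dots,m\}$, $\|\cdot\|$ for the Euclidean norm, $d_H$ for the Hamming distance and $\mathbf 1_i$ for the $i$-th unit vector. The bracket $[\mathcal E]$ is $1$ if the statement $\mathcal E$ holds and $0$ otherwise.

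**Computation Trees.** An *algebraic computation tree* is a finite tree that maintains a list of values, initially the input. A computation node appends a real constant, or the result of applying one of $+,-,\times,\div,\sqrt{\cdot}$ to earlier values. A branching node branches three ways on the sign of a value. Leaves carry the output. By convention, an undefined operation rejects.

A *randomized* tree is a finitely supported distribution over trees that is correct on each input with probability at least $2/3$. Its depth is the maximum depth in the support. A real RAM program with these operations and coin flips that runs in time $T$ unfolds into a randomized tree of depth $O(T)$.

**Infinitesimals.** Order $\mathbb Q^m$ lexicographically. Let $\mathbb H$ be the field of *Hahn series*
$$f=\sum_{e\in\mathbb Q^m} f_e\,\delta_1^{e_1}\cdots\delta_m^{e_m}$$
with real coefficients and well-ordered support. It contains the power series ring $\mathbb R[[\delta_1,\dots,\delta_m]]$. For $f\neq0$, the *valuation* $v(f)\in\mathbb Q^m$ is the least exponent in the support, and the sign of $f$ is the sign of the corresponding coefficient. We call $f$ *infinitesimal* if $f=0$ or $v(f)>0$.

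**Fact 3.1** (see [ADH17, Ch. 3] and [BCR98, Ch. 5]). *The field $\mathbb H$ is real closed. Hence every first-order statement about ordered fields, with real parameters, that holds in $\mathbb R$ also holds in $\mathbb H$.*

Termwise differentiation with respect to $\delta_i$ is a derivation $\partial_i$ of $\mathbb H$ that vanishes on $\mathbb R$. Comparing leading terms gives, for $f\ne0$,
$$\delta_i\,\partial_i f/f=v(f)_i+\text{infinitesimal}.\tag{1}$$

Let $\mathbb H_i$ be the subfield of series in which $\delta_i$ has only integer exponents. The substitution $\delta_i\mapsto-\delta_i$ is an automorphism $\sigma_i$ of $\mathbb H_i$. If $f\in\mathbb H_i$ and $v(f)_i=0$, then $\sigma_if$ has the same sign as $f$. If moreover $f>0$, then the binomial series shows that $\sqrt f\in\mathbb H_i$ and $\sigma_i\sqrt f=\sqrt{\sigma_if}$.

**Field Extensions.** We use two classical facts about a field $F$ of characteristic zero.

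**Fact 3.2** (Bézout). *Let $z$ solve a system of $M$ polynomial equations of degree at most $2$ in $M$ unknowns over $F$, where $z$ has entries in an extension field. If the Jacobian at $z$ is invertible, then $[F(z):F]\le2^M$.*

Indeed, $z$ is an isolated solution and therefore algebraic over $F$. Its $[F(z):F]$ conjugates are also isolated solutions, and there are at most $2^M$ of those [BCS97, Ch. 8].

**Fact 3.3** (Kummer; see [Lan02, Ch. VI]). *Let $f_1,\dots,f_h\in F$ be such that no nonempty subproduct is a square in $F$. Then $\sqrt{f_1},\dots,\sqrt{f_h}$ are linearly independent over $F$. Every way of changing their signs extends to an $F$-automorphism of the field they generate.*

### 3.1 Hardness Assumptions

Only Theorem 1.3 needs an assumption. We use the following consequence of SETH [IPZ01, Wil05].

**Hypothesis 3.4** (Orthogonal Vectors). *For every $\gamma>0$ there is a $c$ such that no $O(n^{2-\gamma})$-time algorithm decides, given $A,B\subseteq\{0,1\}^{c\log n}$ of size $n$, whether some $x\in A$ and $y\in B$ satisfy $\langle x,y\rangle=0$.*

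## 4 Hardness of Balanced Instances

In this section we prove the general bound behind Theorems 1.1 and 1.2. Fix a minimization problem and an input size. The decision version receives the coordinates of an instance $I$ and a number $\tau$, and asks whether $\mathrm{opt}(I)>\tau$.

Let $K\subseteq\mathbb R$ be a field. A *quadratic system* over $K$ is a list $E$ of $N$ polynomials of degree at most $2$ in $K[t_1,\dots,t_m,x_1,\dots,x_N]$. A solution of $E=0$ is *regular* if the matrix $\partial E/\partial x$ is invertible there.

**Definition 4.1.** An *$(m,N,D)$-balanced instance* over $K$ is a quadratic system with a real regular solution $(t^*,x^*)$ that has two properties.

* **(Tie)** For every real solution $(t,x)$ sufficiently close to $(t^*,x^*)$, the first entries of $x$ form an input $(I,\tau)$ with $\mathrm{opt}(I)-\tau=\min_i(t_i-t_i^*)$.
* **(Independence)** The $t_i^*$ are algebraic over $K$, and $[K(t^*):K(t_i^*:i\notin S)]\ge2^{D|S|}$ for every $S\subseteq[m]$.

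The main result of this section is the following bound.

**Theorem 4.2.** *Suppose there is an $(m,N,D)$-balanced instance over $K$. Then every randomized tree for the decision problem whose constants lie in $K$ has depth at least $(D-3)m/9-N$.*

*Proof.* Let $T$ be the depth. Put $t_i:=t_i^*+\delta_i\in\mathbb H$. By the implicit function theorem for formal power series, there is an $x\in\mathbb R[[\delta_1,\dots,\delta_m]]^N$ with constant term $x^*$ and $E(t,x)=0$. This solution is regular, because its Jacobian determinant has a nonzero constant term.

Take a tree in the support and run it over $\mathbb H$ on the input contained in $x$. Let $x_{N+1},\dots,x_{N'}$ be the values it computes, so $N'\le N+T$. Call $i\in[m]$ *visible* to this tree if $v(x_j)_i\neq0$ for some nonzero $x_j$ with $j\in[N']$.

**Claim 4.3.** *Some tree has at least $m/3$ visible indices.*

*Proof.* Fix a real box around $(t^*,x^*)$ in which (Tie) holds. For every real solution in the box, with probability at least $2/3$ the tree accepts if and only if all $t_i>t_i^*$. Since there are finitely many trees, this is a first-order statement, and so it also holds over $\mathbb H$.

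Both $(t,x)$ and $(\sigma_it,\sigma_ix)$ are solutions in the box, and $\sigma_it_i<t_i^*$. Hence with probability at least $1/3$, the tree accepts the first and rejects the second.

Suppose that $i$ is invisible to a tree. By induction along the first run, every $x_j$ lies in $\mathbb H_i$, the second run holds $\sigma_ix_j$ in its place, and these two values have the same sign. So both runs follow the same path and give the same answer. Therefore each $i$ is visible with probability at least $1/3$, and the claim follows by averaging. ⌟

Fix such a tree. Let $S$ be its set of visible indices, and let $K':=K(t_i^*:i\notin S)$. From now on $x$ denotes $(x_1,\dots,x_{N'})$.

**Claim 4.4.** *There are $w_1,\dots,w_m\in\mathbb H$ with $v(w_i)=\pm\mathbf 1_i$ such that $[K'(w,t):K'(w)]\le2^{3N'+m}$.*

*Proof.* Extend $E$ by one equation for each computed value $x_j$. Depending on the operation, it is
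$$x_j=\text{const},\qquad x_j=x_a\pm x_b,\qquad x_j=x_ax_b,\qquad x_jx_b=x_a,\qquad\text{or}\qquad x_j^2=x_a.$$
For the square root of zero we use $x_j=0$ instead. Let $J:=\partial E/\partial x$ and $B:=\partial E/\partial t$ for the extended system, evaluated at $(t,x)$. The matrix $J$ is block triangular with nonzero new diagonal entries, so it is invertible. Applying $\partial_i$ to $E(t,x)=0$ gives $J\,\partial_ix=-B\mathbf 1_i$.

Choose integers $c_j$ such that the vector $e:=\sum_{j:\,x_j\ne0}c_j\,v(x_j)$ has $e_i\neq0$ for all $i\in S$. This is possible because each visible $i$ excludes only a hyperplane of choices. Define $y,\lambda\in\mathbb H^{N'}$ and $w\in\mathbb H^m$ by
$$x_jy_j=c_j\ \text{ if }x_j\neq0,\qquad y_j=0\ \text{ otherwise},\qquad J^{\top}\lambda=y,\tag{2}$$
$$w_i=-\lambda^{\top}B\mathbf 1_i\ \text{ for }i\in S,\qquad w_i=t_i-t_i^*\ \text{ for }i\notin S.\tag{3}$$

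For $i\notin S$ we have $w_i=\delta_i$. For $i\in S$, equation (1) gives
$$w_i=\lambda^\top J\,\partial_ix=\sum_{j:\,x_j\neq0}c_j\frac{\partial_ix_j}{x_j}=\frac{e_i+\text{infinitesimal}}{\delta_i}.$$
So the valuations are as claimed. By (1) again, the matrix $(\delta_l\,\partial_lw_i/w_i)_{i,l}$ differs infinitesimally from a diagonal matrix with entries $\pm1$. Hence $(\partial_lw_i)_{i,l}$ is invertible.

Now view $E=0$, (2) and (3) as $3N'+m$ equations over $K'(w)$ in the unknowns $t$ and $z:=(x,y,\lambda)$. They have degree at most $2$, since the entries of $J$ and $B$ are affine in $(t,x)$. Write the first $3N'$ equations as $G(t,z)=0$ and the last $m$ as $W(t,z)=w$, where $G$ and $W$ have coefficients in $K'$.

The Jacobian $G_z$ is block triangular. Its diagonal blocks are $J$, an invertible diagonal matrix, and $J^\top$, so it is invertible. Applying each $\partial_l$ to both groups of equations gives
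$$W_t-W_zG_z^{-1}G_t=(\partial_lw_i)_{i,l}.$$
The left side is the Schur complement of $G_z$ in the full Jacobian. So the full Jacobian is invertible, and Fact 3.2 applies. ⌟

**Claim 4.5.** $[K'(w,t):K'(w)]\ge[K'(t^*):K']$.

*Proof.* Choose monomials $\mu_1,\dots,\mu_h$ whose values at $t^*$ form a basis of $K'(t^*)$ over $K'$. We show that $\mu_1(t),\dots,\mu_h(t)$ are linearly independent over $K'(w)$.

Take a nontrivial linear relation, clear denominators, and group it by monomials in $w$. It becomes a nonempty sum $\sum_\alpha w^\alpha\nu_\alpha(t)=0$, where each $\nu_\alpha$ is a nontrivial $K'$-linear combination of $\mu_1,\dots,\mu_h$. The series $\nu_\alpha(t)$ has constant term $\nu_\alpha(t^*)\ne0$, so its valuation is $0$. Since $v(w_i)=\pm\mathbf 1_i$, distinct monomials $w^\alpha$ have distinct valuations. The term of least valuation therefore cannot cancel, a contradiction. ⌟

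The three claims and (Independence) give $Dm/3\le3(N+T)+m$, which is the stated bound. ∎

We will verify (Independence) using points in general position. Let $K_0\subseteq\mathbb R$ be a countable field. Finitely many points of the plane are *generic* if the list $\zeta$ of all their coordinates is algebraically independent over $K_0$. Any points can be made generic by an arbitrarily small perturbation, since each coordinate in turn has to avoid only countably many values.

**Lemma 4.6** (Private Distances). *Let $K=K_0(\zeta)$. For $i\in[m]$, let $F_i$ be a finite set of unordered pairs of distinct points, where one point is generic and the other is generic or lies in $K_0^2$. Suppose that each $F_i$ contains $D$ pairs that lie in no other $F_j$, and that*
$$t_i^*+\sum_{\{p,q\}\in F_i}\|p-q\|\in K.$$
*Then $t^*$ satisfies (Independence).*

*Proof.* Each $\|p-q\|^2$ is an element of the polynomial ring $K_0[\zeta]$. After an affine change of variables it equals $X^2+Y^2$, which is irreducible over the real field $K_0$. Different pairs give polynomials with different zero sets. By unique factorization no nonempty subproduct is a square in $K$, so Fact 3.3 applies.

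Given $S$, consider the $2^{D|S|}$ automorphisms that change only signs of the private distances of indices in $S$. They fix $t_i^*$ for all $i\notin S$. By linear independence, they map $t^*$ to pairwise distinct tuples. ∎

## 5 Quadratic Hardness of Time Warping in the Plane

In this section we prove Theorem 1.1. A *coupling* of two sequences is a list of pairs of positions. It starts with the two first positions, ends with the two last positions, and in each step advances one or both positions by one. Its cost is the sum of the distances of the paired points.

| **Planar DTW** | |
|---|---|
| **Input:** | Sequences $P,Q$ of at most $n$ points in $\mathbb R^2$ and a number $\tau$. |
| **Question:** | Does every coupling of $P$ and $Q$ cost more than $\tau$? |

**Planar GED** asks the same question for order-preserving partial matchings. A matching pays the distances of its pairs, plus a fixed penalty for each unmatched point. By scaling, we may take any positive penalty to be $3/4$.

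**Theorem 5.1.** *Planar DTW and Planar GED require randomized trees of depth $\Omega(n^2)$.*

*Proof.* Let $m:=\lfloor n/9\rfloor$. Let $o$ be the origin, and let $u_0=(1,0),u_1,u_2$ be the vertices of an equilateral triangle centered at $o$. Its sides have length $\sqrt3$. We start with $p_i:=u_{i\bmod3}$, $q_j:=u_{j\bmod3}$ and
$$P:=(p_1,\dots,p_{6m+1}),\qquad Q:=(o,q_1,\dots,q_{3m},o).$$
For GED we use instead the sequence $Q'$ in which each $o$ is replaced by $3m$ copies of $o$.

For $s\in[m]$, the *shift* $\Gamma_s$ is the coupling that pairs $q_j$ with $p_{j+3s}$ for all $j$. It pairs the earlier points of $P$ with the first $o$ and the later points with the last $o$. Each shift costs $3m+1$.

**Lemma 5.2** (Shifts Are Optimal). *The optimal couplings of $P$ and $Q$ are exactly the shifts. The optimal matchings of $P$ and $Q'$ are exactly those that form the same pairs as some shift, using distinct copies of $o$.*

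*Proof.* In any coupling, the pairs involving $q_1,\dots,q_{3m}$ form a contiguous stretch from some $(p_a,q_1)$ to some $(p_b,q_{3m})$. Call $i-j$ the *offset* of $(p_i,q_j)$. Such a pair costs $0$ if its offset is divisible by $3$, and $\sqrt3$ otherwise. Consecutive offsets differ by at most one.

Let $\Delta:=(b-3m)-(a-1)$ be the last offset minus the first. The pairs involving $o$ cost at least
$$(a-1)+(6m+1-b)=3m+1-\Delta.$$
So the coupling is worse than a shift if $\Delta<0$. If $\Delta>0$, the offsets include $\Delta+1$ consecutive integers, of which at least $2\Delta/3$ are not divisible by $3$. These add at least $2\Delta/\sqrt3>\Delta$, and the coupling is again worse.

Thus a coupling of cost at most $3m+1$ has $\Delta=0$. All its offsets are divisible by $3$, and hence equal to a single value $3s$. The two copies of $o$ are paired only with the remaining points of $P$. Each copy needs a partner, so $s\in[m]$ and the coupling is $\Gamma_s$.

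For GED, compare a matching with the empty one. A pair saves $3/2$ minus its distance. This is $1/2$ for a pair involving $o$, it is $3/2$ for a pair at distance $0$, and it is negative otherwise. The total saving is therefore at most $(6m+1)/2+3m$. Equality holds exactly when all of $P$ is matched and every $q_j$ is matched at distance $0$. The partners of the $q_j$ are then consecutive, with a common offset $3s$. There are enough copies of $o$ on both sides exactly when $s\in[m]$. ⌟

There are finitely many couplings and matchings. So there is an $\eta\in(0,1)$ with the following property: if every $p_i$ and $q_j$ moves by less than $\eta$, the DTW distance is still $\min_s\mathrm{cost}(\Gamma_s)$, and the GED is this value plus $\frac34(3m-1)$.

We now balance the shifts. Fix a rational $\rho\in(0,\eta/2)$. Keep every $q_{3l}$ at $(1,0)$. For parameters $r_1,\dots,r_m\in(-\rho,\rho)$, set
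$$p_{3l}:=(1-\rho-r_l,\,0)\quad(l\le m),\qquad p_{3l}:=(1-\rho,\,0)\quad(m<l\le2m).$$
The shift $\Gamma_s$ pairs $p_{3l}$ with $o$ if $l\le s$, and with $(1,0)$ if $s<l\le m$. Hence
$$\mathrm{cost}(\Gamma_s)=k_s+t_s,\qquad t_s:=-\sum_{l\le s}r_l+\sum_{s<l\le m}r_l,$$
where $k_s$ is the cost at $r=0$. The map $r\mapsto t$ is invertible over $\mathbb Q$, because $t_s-t_{s-1}=-2r_s$ for $s\ge2$ and $t_m=-\sum_lr_l$.

At this stage every $k_s$ equals $\tau:=3m+1$. Indeed, each shift pairs $m$ of the points $p_{3l}$ with $o$, saving $\rho$ on each, and the other $m$ with $(1,0)$, paying $\rho$ for each.

Given a randomized tree, let $K_0$ be the field generated by its constants. Perturb all $p_i$ and $q_j$ whose index is not divisible by $3$ so that they become generic, and let $K:=K_0(\zeta)$. Put $t_s^*:=\tau-k_s$ for the new values $k_s$. If the perturbation is small enough, then $t^*$ corresponds to some $r^*\in(-\rho,\rho)^m$.

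Every input number is an affine function of $t$ over $K$. These $N=O(m)$ linear equations form our system, and their Jacobian in $x$ is the identity. Near $t^*$ the DTW distance is $\tau+\min_s(t_s-t_s^*)$, so (Tie) holds. For GED we add $\frac34(3m-1)$ to the threshold.

The $2m$ pairs $\{p_{j+3s},q_j\}$ with $3\nmid j$ occur only in $\Gamma_s$. So Lemma 4.6 gives (Independence) with $D=2m$. By Theorem 4.2, the depth is at least $2m^2/9-O(m)=\Omega(n^2)$. ∎

## 6 Quadratic Hardness of Discrete Median in the Plane

In this section we prove Theorem 1.2. The *cost* of an input point is the sum of its distances to all input points.

| **Planar Discrete Median** | |
|---|---|
| **Input:** | A set of $n$ points in $\mathbb R^2$ and a number $\tau$. |
| **Question:** | Does every input point have cost more than $\tau$? |

A tree that finds a median answers this question with $O(n)$ further operations. It therefore suffices to prove the following.

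**Theorem 6.1.** *Planar Discrete Median requires randomized trees of depth $\Omega(n^2)$.*

*Proof.* Let $n$ be large, $m:=\lfloor n/42\rfloor$ and $M:=n-3m$. The candidates are the points $a_i:=(\cos\frac{2\pi i}m,\sin\frac{2\pi i}m)$ for $i\in[m]$. Let $u_i$ be a unit tangent to the circle at $a_i$. For parameters $r_i>0$, give $a_i$ two *satellites* $a_i\pm r_iu_i$.

Call these $3m$ points *inner*, and call the sum of the distances to them the *inner cost*. The inner cost of $a_i$ is
$$g_i(r):=2r_i+\sum_{j\ne i}\big(\|a_i-a_j\|+\|a_i-a_j-r_ju_j\|+\|a_i-a_j+r_ju_j\|\big).$$

**Lemma 6.2** (Balancing by Satellites). *There are $\gamma,\eta>0$ and an open set $U\subseteq\mathbb R_{>0}^m$ with $g(U)\supseteq(\gamma-\eta,\gamma+\eta)^m$, such that for all $r\in U$:*

* *the Jacobian of $g$ is invertible;*
* *the inner points are distinct and have norm less than $2$;*
* *both satellites of $a_i$ have inner cost more than $g_i(r)+\eta$.*

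*Proof.* The formula for $g$ is smooth near $r=0$. Its Jacobian there is twice the identity, because the $j$-th summand is even in $r_j$. So the first two properties hold at $r^0:=(\rho,\dots,\rho)$ for a small $\rho>0$. By rotational symmetry, all $g_i(r^0)$ have a common value $\gamma$.

At $r^0$, let $h(s)$ be the sum of the distances from $a_i+su_i$ to the inner points outside the $i$-th triple. This function is convex, and it is even by reflection symmetry. Thus $h(\pm\rho)\ge h(0)$. A satellite of $a_i$ therefore has inner cost $3\rho+h(\pm\rho)\ge g_i(r^0)+\rho$.

Let $U$ be a small neighborhood of $r^0$, on which the first two properties hold and this gap exceeds $\rho/2$. By the inverse function theorem, any sufficiently small $\eta<\rho/2$ works. ⌟

Next we add $M$ *outer* points $b_1,\dots,b_M$, forming a regular polygon of large radius $R$ around the origin. Let $\Psi(z):=\sum_j\|z-b_j\|$. For $\|z\|\le2$ we have $\|z-b_j\|=R-\langle z,b_j\rangle/R+O(1/R)$. Since $\sum_jb_j=0$, taking $R$ large gives
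$$|\Psi(z)-MR|<\eta/2\qquad\text{whenever }\|z\|\le2.\tag{4}$$
So for $r\in U$, each satellite costs more than its candidate, and each candidate costs at most $MR+\eta/2+9m$. An outer point $b_j$ costs at least
$$\Big\|\sum_l(b_j-b_l)\Big\|+3m(R-2)=MR+3m(R-2),$$
which for large $R$ exceeds the cost of every candidate by at least $1$.

Given a randomized tree, let $K_0$ be generated by its constants and all real algebraic numbers. Perturb the outer points so that they become generic, while (4) still holds and they still cost more than the candidates. Let $K:=K_0(\zeta)$ and $k_i:=\Psi(a_i)$. For all $r\in U$, the optimal cost is $\min_i(k_i+g_i(r))$.

Choose a rational $\tau$ within $\eta/2$ of $\gamma+MR$, and put $t_i^*:=\tau-k_i$. By (4) and Lemma 6.2, $t^*=g(r^*)$ for some $r^*\in U$. The $M$ pairs $\{a_i,b_j\}$ occur only in $k_i$, so Lemma 4.6 gives (Independence) with $D=M$.

It remains to write down the quadratic system. Its unknowns $x$ are the $2n+1$ input numbers, the $r_j$, and numbers $s_{ij}^\pm$ for $i\neq j$. Its equations express each input number as an affine function of $r$ over $K$, and state that
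$$(s_{ij}^\pm)^2=\|a_i-a_j\pm r_ju_j\|^2,\qquad t_i=2r_i+\sum_{j\ne i}\big(\|a_i-a_j\|+s_{ij}^++s_{ij}^-\big).$$
Thus $N\le2m^2+2n+1$. Take the solution with $r=r^*$ and all $s_{ij}^\pm>0$. It is regular, because eliminating the input numbers and the $s^\pm_{ij}$ from the Jacobian leaves the Jacobian of $g$ at $r^*$. Every nearby solution has $r\in U$ and $t=g(r)$, so (Tie) holds.

By Theorem 4.2, the depth is at least
$$\frac{(n-3m-3)m}{9}-2m^2-2n-1=\frac{n^2}{756}-O(n).\qquad∎$$

## 7 Fine-Grained Complexity of Discrete Median in $\ell_p$-Metrics

In this section we prove Theorem 1.3. Section 7.1 constructs normalized vector gadgets, Section 7.2 balances the candidates, and Section 7.3 completes the reduction.

Fix a rational $p>1$ and, without loss of generality, $\varepsilon\in(0,1)$. Take $c$ from Hypothesis 3.4 for $\gamma=\varepsilon/5$, and let $A,B\subseteq\{0,1\}^{c\log n}$ be an instance with $n$ large. Hidden constants may depend on $p$, $\varepsilon$ and $c$. We use the following parameters:

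* $L:=\lfloor\frac\varepsilon8\log n\rfloor$ and $g:=\lceil\sqrt n\rceil$;
* $W=2^k$, the least power of two that is at least $g2^L\log^3n$;
* $R$, a constant positive integer with $2^{p-1}R^p>R^p+1$.

### 7.1 Normalized Vector Gadgets

Pad the vectors with zeros and split them into $L$ blocks of length $\beta=O(1)$. Write $x^j$ for the $j$-th block of $x$. Define $z(x,y)\in\{0,1\}^L$ by $z(x,y)_j:=[\langle x^j,y^j\rangle>0]$. Then $x$ and $y$ are orthogonal exactly when $z(x,y)=0$.

For $x\in A$, $y\in B$ and $\pi\in\{0,1\}^L$, define Boolean vectors indexed by $(j,u,e)\in[L]\times\{0,1\}^\beta\times\{0,1\}$:
$$V_A(x)_{j,u,e}:=[u=x^j\text{ and }e=0],\qquad V_B(y,\pi)_{j,u,e}:=\big[e=\pi_j\oplus[\langle u,y^j\rangle>0]\big].$$
Both maps are injective. The two vectors have weights $L$ and $L2^\beta$, and their inner product is $L-d_H(\pi,z(x,y))$. Their Hamming distance is thus $L(2^\beta-1)+2d_H(\pi,z(x,y))$.

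Our points depend on parameters $\theta_x\in[\frac14,\frac34]$ and $h_\pi\in[-\frac12,\frac12]$. They are the *candidates*, the *gadget points* and the $W$ *anchors*:
$$\begin{aligned}
a_x&:=\big(V_A(x),\ \theta_x,\ (1-\theta_x^p)^{1/p},\ 0,\ 0^k\big),\\
b_{y,\pi}&:=\big(V_B(y,\pi),\ 0,\ 0,\ (1+h_\pi)^{1/p},\ 0^k\big),\\
c_s&:=\big(\mathbf 0,\ 1,\ 0,\ 0,\ Rs\big)\qquad\text{for }s\in\{\pm1\}^k.
\end{aligned}$$
The dimension and all distances are $O(\log n)$. With $\Lambda:=L(2^\beta-1)+2$, we have, regardless of $\theta_x$,
$$\|a_x-b_{y,\pi}\|_p^p=\Lambda+2d_H(\pi,z(x,y))+h_\pi.$$

**Lemma 7.1** (Normalization). *There are heights $h_\pi$, a number $G$, and $\xi=n^{-\Theta(1)}$ such that for all $x,y$,*
$$\Big|\sum_\pi\|a_x-b_{y,\pi}\|_p-\big(G-\xi\,[\langle x,y\rangle=0]\big)\Big|\le\frac{\xi}{10n}.$$
*The heights can be computed to any inverse-polynomial accuracy in time $\tilde O(2^L)$.*

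*Proof.* Write $z=z(x,y)$ and $\kappa:=1-1/p\in(0,1)$. At $h=0$, the sum has a value $G$ that does not depend on $z$. Its derivative in $h_\pi$ at $h=0$ is
$$M_{z,\pi}:=\tfrac1p\big(\Lambda+2d_H(\pi,z)\big)^{-\kappa}.$$
The identity $s^{-\kappa}=\Gamma(\kappa)^{-1}\int_0^\infty u^{\kappa-1}e^{-us}\,du$ gives
$$M=\frac1{p\,\Gamma(\kappa)}\int_0^\infty u^{\kappa-1}e^{-u\Lambda}\begin{pmatrix}1&e^{-2u}\\e^{-2u}&1\end{pmatrix}^{\otimes L}du.$$
The integrand is positive semidefinite. For $u\in[1,2]$, its least eigenvalue is at least $\frac12e^{-2\Lambda}2^{-L}$. Since $\Lambda=O(\log n)$, the least eigenvalue of $M$ is at least $\mu:=n^{-c'}$ for a constant positive integer $c'$.

Set $\xi:=\mu^2/(10n)$, and let $h$ solve $(Mh)_z=-\xi\,[z=0]$ for all $z$. Then $\|h\|\le\xi/\mu\le\frac12$. On $[1,\infty)$, the second derivative of $s^{1/p}$ has absolute value at most $1$. So the error of the linear approximation to the sum is at most $\|h\|^2\le\xi/(10n)$.

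Finally, $M_{z,\pi}$ depends only on $z\oplus\pi$, so the Walsh–Hadamard transform diagonalizes $M$. By the eigenvalue bound, $O(\log n)$-bit arithmetic suffices to solve for $h$. ∎

### 7.2 Balancing the Candidates

The distance from $a_x$ to every anchor is $\varphi(\theta_x)$, where
$$\varphi(\theta):=\big(L+(1-\theta)^p+1-\theta^p+kR^p\big)^{1/p}.$$

**Lemma 7.2** (Balancing by Anchors). *For every $A'\subseteq A$ with $|A'|\le g$, there is a $\theta\in[\frac14,\frac34]^{A'}$ such that*
$$\sum_{x'\in A'}\|a_x-a_{x'}\|_p+\sum_s\|a_x-c_s\|_p=W\varphi(\tfrac12)\qquad\text{for all }x\in A'.$$
*It can be computed to any inverse-polynomial accuracy in time $\tilde O(g^2)$.*

*Proof.* Let $S_x(\theta)$ denote the first sum. On the cube $[\frac14,\frac34]^{A'}$, it is at most $O(g\log n)$ and is $O(g)$-Lipschitz in the maximum norm. On $[\frac14,\frac34]$ we have
$$-\varphi'(\theta)=\frac{(1-\theta)^{p-1}+\theta^{p-1}}{\varphi(\theta)^{p-1}}=\Omega(1/\log n).$$
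Consider the map
$$F(\theta)_x:=\varphi^{-1}\big(\varphi(\tfrac12)-S_x(\theta)/W\big).$$
Since $0\le S_x/W=O(1/\log^2n)$, it maps the cube into itself. Its Lipschitz constant is $O(g\log n/W)\le\frac12$. So it has a fixed point, which satisfies the required equations.

To approximate the fixed point, we iterate $F$ for $O(\log n)$ rounds with $O(\log n)$-bit precision, inverting $\varphi$ by bisection. Each round takes time $\tilde O(g^2)$. ∎

### 7.3 Hardness for Integer Instances

*Proof of Theorem 1.3.* Partition each of $A$ and $B$ into $O(\sqrt n)$ groups of size at most $g$. Apply Lemma 7.1 once, and apply Lemma 7.2 once to each group of $A$. For each pair of groups $(A',B')$, form the set
$$Z:=\{a_x:x\in A'\}\cup\{b_{y,\pi}:y\in B',\ \pi\in\{0,1\}^L\}\cup\{c_s:s\in\{\pm1\}^k\}.$$
Its size satisfies $\sqrt n\le|Z|=\tilde O(n^{1/2+\varepsilon/8})$. In particular, all costs in $Z$ are at most $n$. By the two lemmas,
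$$\mathrm{cost}(a_x)=W\varphi(\tfrac12)+|B'|\,G-\xi\cdot\big|\{y\in B':\langle x,y\rangle=0\}\big|\ \pm\ \xi/10.\tag{5}$$

We claim that every other point costs at least $1$ more than every candidate. The points other than anchors contribute $O(g2^L\log n)$ to any cost, so
$$\mathrm{cost}(a_x)\le W(L+2+kR^p)^{1/p}+O(W/\log^2n).$$
Counting only the distances to anchors, we get
$$\begin{aligned}
\mathrm{cost}(b_{y,\pi})&\ge W(2L+kR^p)^{1/p}\ge W(L+2+kR^p)^{1/p}+\Omega(W/\log n),\\
\mathrm{cost}(c_s)&\ge\sum_{s'}2R\,d_H(s,s')^{1/p}\ge(1-o(1))\,W\,(2^{p-1}kR^p)^{1/p}.
\end{aligned}$$
The last step uses that almost all $s'$ have $d_H(s,s')\ge(1-o(1))k/2$. Since $L+2+kR^p\le k(R^p+1)$, the claim follows from the choice of $R$.

Now approximate all non-integer coordinates by multiples of $n^{-c''}$, where the integer constant $c''$ is large enough that each cost changes by at most $\xi/10$. Scaling by $n^{c''}$ makes all coordinates integers and preserves ratios of costs.

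Suppose that $A'\times B'$ contains an orthogonal pair. Call a point *good* if it is a candidate $a_x$ such that $x$ is orthogonal to some $y\in B'$. By (5) and the claim, before scaling, every point that is not good costs at least $3\xi/5$ more than the optimum. So every $(1+\xi/(2n))$-approximate median is good. Whether a point is good can be checked in time $\tilde O(g)$.

Choose the constant $C$ so large that $|Z|^{-C}\le\xi/(2n)$, the dimension is at most $C\log|Z|$, and the scaled coordinates have absolute value at most $|Z|^C$. Suppose there were an algorithm as in Theorem 1.3 for this $C$. We run it on all $O(n)$ sets $Z$ and check each answer. This decides Orthogonal Vectors in time
$$\tilde O\big(\sqrt n\cdot g^2+n\cdot n^{(1/2+\varepsilon/8)(2-\varepsilon)}\big)=\tilde O(n^{2-\varepsilon/4}),$$
which contradicts the choice of $c$. ∎
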